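\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sh}{\mathsf h}
\newcommand{\sd}{\mathsf d}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Inf}{Inf}

\title[Equidistribution of lattices]{Equidistribution of lattices defined by the Chinese remainder theorem}
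\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose, for each prime $p$, an arbitrary set of $d+1$ sublattices of index $p$ in $\bZ^d$, in general position. We prove that, for moduli of logarithmic density one, their intersections equidistribute in the space of lattices, up to escape of mass.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X=\SL_d(\bZ)\backslash \SL_d(\bR)$ be the space of unimodular lattices in $\bR^d$, $d\ge 2$, and $\mu$ its invariant probability measure. A sublattice $\Lambda\subset\bZ^d$ of finite index gives, after rescaling, a point $[\Lambda]\in X$. Suppose that for every prime power $p^e$ we are given a set $A_{p^e}$ of sublattices of index $p^e$. The Chinese remainder theorem produces sets
$$
A_q:=\Big\{\bigcap_{p^e\| q} M_p \ \Big|\ M_p\in A_{p^e}\Big\}
$$
of sublattices of index $q$ and, when $A_q\ne\emptyset$, measures
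$$
\mu_q:=\frac{1}{\#A_q}\sum_{\Lambda\in A_q}\delta_{[\Lambda]}.
$$
The corresponding problem for residue classes and the circle is well understood. Hooley proved that the roots of an irreducible polynomial congruence of degree at least two equidistribute \cite{Hoo}. Kowalski and Soundararajan found that the polynomial plays no role: two arbitrary residue classes for each prime already force equidistribution for almost all moduli \cite{KS}. The question treated in this paper is whether the same principle holds on $X$, that is, whether
\begin{equation}
\label{eqn:main}
\mu_q\longrightarrow\mu \quad\text{for almost all } q,
\end{equation}
with no relation imposed between the sets at different primes. If $\#A_p$ is bounded, then $A_q$ typically has $(\log q)^{O(1)}$ elements and lies in a Hecke orbit with about $q^{d-1}$ elements.

Earlier results on $X$ concern sets which are either large or algebraic:
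\begin{itemize}
\item full Hecke orbits \cite{COU} and primitive rational points on horospheres \cite{EMSS};
\item lattices related to roots of cubic congruences, on average over the modulus \cite{Wel};
\item adelic points assembled from contacts with the boundary of an equivariant compactification of a semisimple group \cite[Part V]{TTT}.
\end{itemize}
The last of these, due to Takloo-Bighash, Tanimoto, and Tschinkel, is the closest to the present work. Their argument also passes through blocks of primes, a convolution in a finite group, and a Hecke estimate. Their local sets come from fixed divisors, the moduli are averaged over, and the cusp is in general controlled by a case of Vojta's inequality. We do not use their results.

Here we treat arbitrary local sets and individual moduli, in every dimension. It suffices that, for a set of primes of positive lower density, a positive proportion of the $(d+1)$-tuples in $A_p$ be in general position. For $d=2$ this just means $\#A_p\ge 3$. We show that \eqref{eqn:main} then holds in logarithmic density, except for mass which lies very far in the cusp (Theorem~\ref{theo:log}). Given a crude bound on short vectors, it holds in natural density and no mass is lost (Theorem~\ref{theo:nat}). Examples show that $d+1$ cannot be lowered to $d$, that mass can escape, and that the first theorem fails in natural density.

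The proof separates the prime factors of $q$ by size. The large ones prevent a reduced basis of $\Lambda$ from concentrating on hypersurfaces (Section~\ref{sect:random}). This makes the basis equidistribute modulo a prime factor $p$ of intermediate size (Section~\ref{sect:modp}). The prescribed sublattice at $p$ then behaves like a random one, so that a Hecke operator appears, and the small primes supply the averaging within a single $A_q$ (Section~\ref{sect:hecke}). In Section~\ref{sect:poly} we apply the result to arbitrary selections of roots of polynomial congruences.

\section{Lattices}
\label{sect:lattices}

This section contains the notation and the one geometric fact that we need. Lattices consist of row vectors, and a \emph{sublattice} is a subgroup of finite index in $\bZ^d$. Put $G=\SL_d(\bR)$. For $L\in X$ let $\lambda_1(L)$ be the length of a shortest nonzero vector and
$$
\hgt(L):=\max\{1,\lambda_1(L)^{-1}\},\qquad \hgt(\Lambda):=\hgt([\Lambda]).
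$$
If $\Lambda'\subset\Lambda$ has index $n$, then $n\Lambda\subset\Lambda'$, so that
\begin{equation}
\label{eqn:ht}
|\log\hgt(\Lambda')-\log\hgt(\Lambda)|\le\log n.
\end{equation}

For each sublattice we fix a reduced basis, written as the rows of a matrix $\gamma(\Lambda)$ of positive determinant. Let $\bar\gamma(\Lambda)\in G$ be its positive rescaling. By Minkowski's second theorem,
\begin{equation}
\label{eqn:reduced}
\|\bar\gamma(\Lambda)^{\pm1}\|\ll\hgt(\Lambda)^d.
\end{equation}
Hence, for $\Lambda'\subset\Lambda$ of index $n$, the integral matrix $\delta=\gamma(\Lambda')\gamma(\Lambda)^{-1}$ satisfies
\begin{equation}
\label{eqn:transition}
\log\|\delta\|\ll 1+\log n+\log\hgt(\Lambda').
\end{equation}

A sublattice of index $p$ has the form $\{v \mid v\mathbf a\equiv 0 \bmod p\}$ for a unique column $\mathbf a\in\bP^{d-1}(\bF_p)$. We say that $d+1$ such sublattices form a \emph{frame} if any $d$ of their columns are linearly independent. Let $\kappa_p$ be the proportion of frames in $A_p^{d+1}$, with $\kappa_p=0$ if $A_p=\emptyset$.

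Let $V$ be an algebraic representation of $\GL_d$ over $\bQ$ on which the scalars act trivially. Choose a $\bZ$-form of $V$ stable under the group scheme $\GL_d$, and a basis of it. This defines sup-norms $\|\cdot\|_v$ at all places and a logarithmic height
$$
\sh(\xi):=\sum_v\log\|\xi\|_v\ge 0,\qquad \xi\in V\setminus 0.
$$
The number $\|\gamma(\Lambda)\xi\|_p$ depends only on $\xi$ and $\Lambda\otimes\bZ_p$.

\begin{lemm}
\label{lemm:frame}
Assume that $V$ has no nonzero invariant vectors and that $p$ is sufficiently large in terms of $V$. For every $\xi\in V\setminus0$, every frame contains a sublattice $M$ with
$$
\|\gamma(M)\xi\|_p\ge p\,\|\xi\|_p .
$$
\end{lemm}

\begin{proof}
Let $V^{+}$ be the sum of the nonnegative weight spaces of $\lambda(t)=\mathrm{diag}(t,1,\dots,1)$. It is preserved by the stabilizer of the line through $e_1$. Thus $V(ge_1):=gV^{+}$ is well defined, over any field.

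We claim that $\bigcap_i V(u_i)=0$ for real vectors $u_0,\dots,u_d$ in general position. The argument is of Kempf--Ness type \cite{KN}. All such configurations are projectively equivalent, so we may take for the $u_i$ the unit vectors pointing to the vertices of a regular simplex. Choose an inner product on $V_\bR$ for which symmetric matrices in $\mathfrak{gl}_d$ act as self-adjoint operators. Then $V(u_i)$ is the sum of the nonnegative eigenspaces of $Y_i=u_iu_i^{t}$. The matrix $\sum_i Y_i$ is scalar and acts as zero. For $\xi$ in the intersection, the nonnegative numbers $\langle Y_i\xi,\xi\rangle$ therefore vanish, and so $Y_i\xi=0$ for all $i$. The commutators $[Y_i,Y_j]$ span $\mathfrak{so}_d$, which generates $\mathfrak{gl}_d$ together with $Y_0$ and the scalars. Hence $\xi$ is invariant, proving the claim.

For the configuration $e_1,\dots,e_d,e_1+\dots+e_d$, the claim says that a fixed integral linear map is injective. This persists modulo large $p$, and then holds for all configurations in general position over $\bF_p$.

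Now scale $\xi$ so that $\|\xi\|_p=1$. The sublattice with column $\mathbf a$ is given over $\bZ_p$ by the basis $\lambda(p)k$, where $k\in\GL_d(\bZ_p)$ and $k^{-1}e_1$ reduces to $\mathbf a$. If $\|\lambda(p)k\xi\|_p\le1$, then the components of $k\xi$ of negative weight vanish modulo $p$, i.e., $\xi \bmod p$ lies in $V(\mathbf a)$. This cannot happen for all members of a frame.
\end{proof}

\begin{exam}
\label{exam:torus}
Identify $\bZ^d$ with the ring of integers of a number field $K$ of degree $d$, and let $A_q$ be the set of ideals of norm $q$. For completely split $p$, the set $A_p$ consists of $d$ sublattices with independent columns. However, all $\mu_q$ are supported on finitely many compact orbits of the norm one subgroup of $(K\otimes\bR)^\times$. Thus $d$ sublattices for each prime do not suffice.
\end{exam}

\begin{exam}
\label{exam:escape}
Let $d=2$ and let $A_p$ consist of the lattices $\bZ v+p\bZ^2$ with $v=(1,0),(0,1),(1,1)$. A positive proportion of squarefree $q$ have a prime factor $p>q^{2/3}$. For these, every $\Lambda\in A_q$ contains one of the vectors $(q/p)v$, and $\hgt(\Lambda)\gg q^{1/6}$. Thus mass can escape.
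\end{exam}

\section{Random sublattices}
\label{sect:random}

In this section we show that reduced bases of random sublattices avoid hypersurfaces. All objects depend on a parameter $U\to\infty$, and \emph{with high probability} means with probability $1-o(1)$. The statements apply to arbitrary sequences of choices, and are therefore uniform in those choices.

Let $r=r(d)$ be the integer provided by Lemma~\ref{lemm:expansion} below. Consider finitely many disjoint sets of primes $\mathcal P_i\subset[P_i,2P_i]$, with $U^{10}<\log P_i\le U^{10r+1}$, and independent random sublattices $M_i$. The index $n_i$ of $M_i$ lies in $\mathcal P_i\cup\{1\}$, and given $n_i=p$, the lattice $M_i$ is uniform in $A_p$. Put $\kappa_1=0$ and
$$
I(a,b):=\{i \mid U^a<\log P_i\le U^b\},\qquad M_I:=\bigcap_{i\in I}M_i,\qquad n_I:=\prod_{i\in I}n_i.
$$
We call $(M_i)$ a \emph{system} if, for all fixed $10\le a<b\le 10r+1$ and $b'>b$,
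\begin{enumerate}
\item[(S1)] $\sum_{i\in I(a,b)}\sE\,\kappa_{n_i}\to\infty$;
\item[(S2)] $\log n_{I(a,b)}\le U^{b'}$ with high probability;
\item[(S3)] $\sP(n_i=p)\le p^{-1/2}$ for all $i$ and all primes $p$.
\end{enumerate}

We use one of two notions of \emph{depth}. For any system we may take
\begin{equation}
\label{eqn:depth}
\sd(\Lambda):=\max_m\ \log\hgt(\Lambda+m\bZ^d),
\end{equation}
where $m$ runs over the unitary divisors of the index of $\Lambda$. If the system is \emph{sparse}, meaning that $\sP(n_i=1)\ge 1/2$ for all $i$, we may take instead $\sd(\Lambda):=\log\hgt(\Lambda)$. In both cases $\log\hgt\le\sd$, and for $\Lambda$ and $M$ of coprime indices,
\begin{equation}
\label{eqn:hered}
\sd(\Lambda)\le\sd(\Lambda\cap M)+\log[\bZ^d:M].
\end{equation}

For the rest of this section, $a<b$ are as above, $0<w<a$ is fixed, $I=I(a,b)$, and $\Lambda$ is any sublattice whose index has no prime factor in $\bigcup_{i\in I}\mathcal P_i$. We put $\Lambda'=\Lambda\cap M_I$.

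\begin{lemm}
\label{lemm:tensor}
Fix a representation $V$ as in Section~\ref{sect:lattices}. For any vector $\xi\in V$ which is not invariant,
$$
\sP\big(\sh(\gamma(\Lambda')\xi)\le U^w,\ \sd(\Lambda')\le U^w\big)=o(1).
$$
\end{lemm}

\begin{proof}
Projection to the sum of the nontrivial constituents increases heights by at most $O(1)$. We may thus assume that $V$ has no invariants. Put
$$
X_i:=\log\|\gamma(M_i)\xi\|_p-\log\|\xi\|_p\quad\text{if } n_i=p,
$$
and $X_i=0$ if $n_i=1$. These variables are independent, and each of them is either $\le0$ or $>U^a$. By Lemma~\ref{lemm:frame}, $\sP(X_i>0)\ge\sE\,\kappa_{n_i}/(d+1)$. On the event in question, \eqref{eqn:reduced} controls the archimedean place, and
\begin{equation}
\label{eqn:walk}
\sh(\gamma(\Lambda')\xi)=c(\Lambda,\xi)+\sum_{i\in I}X_i+O(U^w),
\end{equation}
with $c(\Lambda,\xi)$ not random. Fix $0<\epsilon<1/2$.

Suppose first that $\sP(X_i\le0)\ge\epsilon$ for all $i\in I$; this always holds for sparse systems. Let $Q(Y)$ be the largest probability that $Y$ lies in an interval of length $U^a/2$. Then $1-Q(X_i)\ge\epsilon\,\sP(X_i>0)$. The Kolmogorov--Rogozin inequality \cite{Rog} and (S1) give
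$$
Q\Big(\sum_i X_i\Big)\ll\Big(\sum_i(1-Q(X_i))\Big)^{-1/2}=o(1).
$$
By \eqref{eqn:walk}, our event confines $\sum_i X_i$ to a given interval of length $O(U^w)$. So its probability is $o(1)$.

Otherwise $\sP(X_i\le 0)<\epsilon$ for some $i$, and the depth is given by \eqref{eqn:depth}. Let $\Lambda''$ be obtained from $\Lambda'$ by omitting $M_i$. On our event $\log\hgt(\Lambda'')\le U^w$, and so
$$
\sh(\gamma(\Lambda')\xi)=\sh(\gamma(\Lambda'')\xi)+X_i+O(U^w)\ge X_i-O(U^w).
$$
This forces $X_i\le0$, so the probability is less than $\epsilon$.
\end{proof}

Fix $D\ge1$. Let $\varrho$ be the $D$-th tensor power of the standard representation, and $\cE$ the $\bQ$-algebra spanned by $\varrho(\GL_d(\bQ))$. Linear forms on $\cE$ are the same as forms of degree $D$ in the matrix entries. In particular, $\varrho(\SL_d(\bQ))$ spans $\cE$. A unital subalgebra $\cA\subset\cE$ defines a group
$$
H_\cA:=\{g\in\GL_d(\bQ) \mid \varrho(g)\in\cA\}.
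$$

The next two proofs are inductions on dimension, as in the escape from subvarieties of \cite{EMO}. Both use the following splitting. Choose $a<a_1<w_1<w_2<a_2<b$ and put $I_-=I(a,a_1)$, $I_+=I(a_2,b)$. Condition on the $M_i$ with $i\in I(a_1,a_2)$ and absorb them into $\Lambda$. Put
$$
\Lambda_+=\Lambda\cap M_{I_+},\qquad \gamma_+=\gamma(\Lambda_+),\qquad\text{so that}\quad \Lambda'=\Lambda_+\cap M_{I_-}.
$$
Let $\cR$ be the set of nonsingular integral matrices with $\log\|\delta\|\le CU^{w_1}$, for a large constant $C$. By (S2), \eqref{eqn:transition}, and \eqref{eqn:hered}, outside an event of probability $o(1)$,
\begin{equation}
\label{eqn:split}
\sd(\Lambda')\le U^w\quad\Longrightarrow\quad \sd(\Lambda_+)\le U^{w_2}\ \text{ and }\ \gamma(\Lambda')\in\cR\gamma_+.
\end{equation}

\begin{lemm}
\label{lemm:cosets}
Let $\cA\subsetneq\cE$ be a unital subalgebra and $S$ a union of at most $\exp(U^w)$ cosets $gH_\cA$. Then
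$$
\sP\big(\gamma(\Lambda')\in S,\ \sd(\Lambda')\le U^w\big)=o(1).
$$
\end{lemm}

\begin{proof}
We argue by induction on $\dim\cA$, for all exponents at once. We may assume that $\varrho(H_\cA)$ spans $\cA$.

Suppose that $H_\cA$ consists of scalars. Since $n_I$ is squarefree, distinct values of $M_I$ give non-homothetic lattices $\Lambda'$. Each coset thus accounts for at most one value. By (S1), $n_I>1$ with high probability. By (S3), each value with $n_I>1$ has probability at most $\exp(-U^a/2)$. This settles the case.

Suppose now that $H_\cA$ is not central. It is not normal in $\GL_d(\bQ)$, since it would then contain $\SL_d(\bQ)$. So the Pl\"ucker vector $\xi$ of $\cA$ in the exterior algebra of $\cE$ is not invariant under conjugation. Let $\cA_+\subset\cA$ be the subalgebra generated by the $\varrho(h)$ with
$$
h\in H_\cA\cap\gamma_+^{-1}\cR^{-1}\cR\gamma_+ .
$$

If $\cA_+=\cA$, then $\varrho(\gamma_+)\cA\varrho(\gamma_+)^{-1}$ has a basis consisting of products of at most $\dim\cE$ elements of $\varrho(\cR^{-1}\cR)$. Hence $\sh(\gamma_+\xi)\ll U^{w_1}$. By \eqref{eqn:split} and Lemma~\ref{lemm:tensor} for $I_+$, this case contributes $o(1)$.

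If $\cA_+\ne\cA$, condition on $\Lambda_+$. By construction, the intersection of $\cR\gamma_+$ with a coset of $H_\cA$ lies in a single coset of $H_{\cA_+}$. By \eqref{eqn:split} and the induction hypothesis for $\cA_+$, $\Lambda_+$, and $I_-$, this case also contributes $o(1)$.
\end{proof}

\begin{prop}
\label{prop:hyper}
Let $S$ be the union of the zero sets of at most $\exp(U^w)$ nonzero rational forms of degree $D$ in the matrix entries. Then
$$
\sP\big(\gamma(\Lambda')\in S,\ \sd(\Lambda')\le U^w\big)=o(1).
$$
\end{prop}

\begin{proof}
Let $\cC$ be a family of at most $\exp(U^w)$ subspaces of $\cE$ of dimension at most $k<\dim\cE$. We prove the bound for $S=\varrho^{-1}(\bigcup\cC)$ by induction on $k$, for all exponents at once. For $k=0$ the event is empty.

The family
$$
\cC_+:=\{\varrho(\delta)^{-1}\cV \mid \delta\in\cR,\ \cV\in\cC\}
$$
has $\exp(O(U^{w_1}))$ members, and two distinct members meet in dimension less than $k$. By \eqref{eqn:split} and the induction hypothesis for $I_+$, we may discard the event that $\varrho(\gamma_+)$ lies in two members. By \eqref{eqn:split} we may also discard the event that it lies in none.

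Condition on $\Lambda_+$, and let $\cV_+$ be the unique member containing $\varrho(\gamma_+)$. The proper subspace $\cV_0=\varrho(\gamma_+)^{-1}\cV_+$ contains $1$. Hence
$$
\cA:=\{y\in\cE \mid y\cV_0\subset\cV_0\}\subset\cV_0
$$
is a proper subalgebra. If $\delta\in\cR$ and $\varrho(\delta\gamma_+)\in\cV\in\cC$, then $\varrho(\delta)^{-1}\cV=\cV_+$ by uniqueness, i.e., $\varrho(\delta\gamma_+)\cV_0=\cV$. For each $\cV$ this confines $\delta\gamma_+$ to one coset of $H_\cA$. Lemma~\ref{lemm:cosets}, for $\Lambda_+$ and $I_-$, finishes the proof.
\end{proof}

\section{Reduction modulo primes}
\label{sect:modp}

We now pass from non-concentration over $\bQ$ to equidistribution over $\bF_p$. A \emph{hypersurface} is the zero set of a nonzero form of degree $D$ in the matrix entries, and $N$ is the dimension of the space of such forms. Distances between laws are taken in total variation. We begin with a version of the expansion theorem of Bourgain and Gamburd \cite{BG}.

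\begin{lemm}
\label{lemm:expansion}
There exist $D$ and $r$, depending only on $d$, with the following property. Let $g_1,\dots,g_r\in\GL_d(\bF_p)$ be independent, each lying in any given hypersurface with probability at most $2p^{-1/(4N)}$. Then, for every $\mathbf b\in\bP^{d-1}(\bF_p)$, the law of $g_1\cdots g_r\mathbf b$ is within $o(1)$ of the uniform law, as $p\to\infty$.
\end{lemm}

\begin{proof}
Put $\Gamma=\SL_d(\bF_p)$. We first show that every proper subgroup $H\subset\Gamma$ satisfies a nontrivial homogeneous equation of bounded degree.
\begin{itemize}
\item If $H$ acts reducibly on $\mathfrak{sl}_d(\bF_p)$, a matrix coefficient of this representation gives an equation of degree $d$.
\item If $p\nmid\#H$, then by Jordan's theorem $H$ has an abelian subgroup of bounded index. So $H$ lies in boundedly many hyperplanes.
\item In the remaining case, the logarithms of the unipotent elements of $H$ span $\mathfrak{sl}_d(\bF_p)$. For large $p$, Nori's theorem \cite{Nor} then gives $H=\Gamma$.
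\end{itemize}
This determines $D$. Every coset of a proper subgroup lies in a hypersurface.

Let $\nu$ be a probability measure on $\Gamma$ giving mass $O(p^{-\beta})$ to all such cosets, with $\beta>0$ fixed. Put $\sigma=\check\nu*\nu$. Every convolution power $\sigma'$ of $\sigma$ has the same property. Suppose that $\|\sigma'*\sigma'\|_2\ge K^{-1}\|\sigma'\|_2$. The weighted Balog--Szemer\'edi--Gowers theorem (see \cite{Tao15}) gives a $K^{O(1)}$-approximate subgroup of size at most $K^{O(1)}\|\sigma'\|_2^{-2}$, a translate of which has mass at least $K^{-O(1)}$. By the product theorem \cite{BGT}, \cite{PS}, it lies in a proper subgroup, or has size at most $K^{O(1)}$, or has size at least $K^{-O(1)}\#\Gamma$. If $K$ is a small power of $p$, only the last case is possible.

It follows that $\|\sigma^{*k}\|_2^2\le p^{1/2}/\#\Gamma$ for some $k=O_\beta(1)$. Nontrivial irreducible representations $\pi$ of $\Gamma$ have dimension at least $(p-1)/2$. Plancherel's formula then gives $\|\pi(\nu)\|\ll p^{-\beta'}$, with $\beta'>0$ depending on $\beta$ and $d$.

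Split the law of $g_j$ into at most $d$ pieces, according to the determinant modulo $d$-th powers. Pieces of mass below $p^{-1/(8N)}$ are estimated trivially. After a translation and a rescaling of the matrices, each of the others becomes a multiple of a measure $\nu$ as above, with $\beta=1/(8N)$. So the law of $g_j$ contracts functions of mean zero on $\bP^{d-1}(\bF_p)$ by a fixed power of $p$, in the $\mathsf L^2$-norm. It remains to take $r$ large.
\end{proof}

From now on, $D$ and $r$ have these values. Given a system, a \emph{test prime} is a random pair $(p,\mathbf a)$, with $\mathbf a\in\bP^{d-1}(\bF_p)$, which is independent of the system and satisfies
$$
U<\log p\le 2U^2,\qquad \sP(p=\ell)\ll\ell^{-1/2}\quad\text{for all primes }\ell.
$$
Let $\Lambda$ be a sublattice whose index is prime to all values of $p$ and to all primes of the system. Put
$$
\Lambda_*:=\Lambda\cap\bigcap_i M_i.
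$$

\begin{prop}
\label{prop:uniform}
Let $E$ be the event $\sd(\Lambda_*)\le U^3$. Let $W$ be a function of the system which takes at most $\exp(O(U^3))$ values on $E$. Then, for all functions $\Psi$ with $|\Psi|\le1$,
$$
\sE\,\mathbf 1_E\,\Psi(p,W,\gamma(\Lambda_*)\mathbf a)=\sE\,\mathbf 1_E\,\Psi(p,W,\mathbf b)+o(1),
$$
where $\mathbf b$ is uniform in $\bP^{d-1}(\bF_p)$, given all other variables.
\end{prop}

\begin{proof}
Let $I_j=I(10j,10j+1)$, for $1\le j\le r$. Condition on the $M_i$ outside these blocks and absorb them into $\Lambda$. Put
$$
\Lambda_{r+1}=\Lambda,\qquad\Lambda_j=\Lambda_{j+1}\cap M_{I_j},\qquad\delta_j=\gamma(\Lambda_j)\gamma(\Lambda_{j+1})^{-1}.
$$
Then $\gamma(\Lambda_*)=\delta_1\cdots\delta_r\gamma(\Lambda)$. By (S2) we may shrink $E$ so that $\log n_{I_j}\le U^{10j+2}$ on $E$, for all $j$. By \eqref{eqn:hered} and \eqref{eqn:transition}, on $E$ we have
\begin{equation}
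\label{eqn:sizes}
\sd(\Lambda_j)\ll U^{10j-7},\qquad\log\|\delta_j\|\ll U^{10j+3}.
\end{equation}
We may assume that $\sP(E)\gg1$, and we work with the conditional law $\sP_E$.

\medskip\noindent
\emph{Step 1.} We make the $\delta_j \bmod p$ almost independent by conditioning on residues at other primes. This is the pinning argument of \cite{Mon} and \cite{RT}; compare the entropy decrement of \cite{Tao16}.

By \eqref{eqn:sizes}, the variable $W_j=(W,\delta_1,\dots,\delta_{j-1})$ has entropy $O(U^{10j-7})$. Let $J_j=\lceil U^{10j-6}\rceil$. Choose integers $t_j$ uniformly in $[0,J_j)$ and primes $p_{j,t}$ with the law of $p$, independently of each other and of everything else. Put
$$
Z_j=(\delta_j \bmod p_{j,t})_{1\le t\le t_j},\qquad Z=(Z_1,\dots,Z_r).
$$
Write $\Inf$ for mutual information, computed for fixed values of the auxiliary choices and of $p$. The chain rule gives
$$
\sum_{0\le t<J_j}\Inf\big(\delta_j \bmod p_{j,t+1};\,W_j\ \big|\ (\delta_j \bmod p_{j,u})_{u\le t},\,(Z_k)_{k\ne j}\big)\ll U^{10j-7}.
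$$
Since $p_{j,t+1}$ has the law of $p$, the mean of $\Inf(\delta_j \bmod p;W_j\mid Z)$ over $p$ and the auxiliary choices is $O(1/U)$. Fix the auxiliary choices so that the mean over $p$ is $O(1/U)$, for every $j$.

Consider the joint law of $W,\delta_1 \bmod p,\dots,\delta_r \bmod p$, given $Z$. Its relative entropy with respect to the product of its marginals is, on average over $Z$, at most $\sum_j\Inf(\delta_j \bmod p;W_j\mid Z)$. By Pinsker's inequality, the two laws are within $o(1)$ of each other, with high probability in $(Z,p)$.

\medskip\noindent
\emph{Step 2.} We show that the conditioning preserves non-concentration. Put $\theta=\exp(-U^2)$. From the law of $\delta_j$ given $Z=z$, remove one rational hypersurface at a time, as long as there is one of remaining mass greater than $\theta$. Let $S_{j,z}$ be the union of the removed hypersurfaces, of which there are at most $1/\theta$. Let $\nu_{j,z}$ be the remaining measure. We claim that
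\begin{equation}
\label{eqn:removed}
\sP_E(\delta_j\in S_{j,Z})=o(1).
\end{equation}
To see this, return to $\sP$ and condition on the blocks $I_{j+1},\dots,I_r$. This fixes $\Lambda_{j+1}$ and $Z_{j+1},\dots,Z_r$. There are $\exp(O(U^{10j-4}))$ possible values of $(Z_1,\dots,Z_j)$. Hence $\delta_j\in S_{j,Z}$ puts $\gamma(\Lambda_j)$ in a given union of at most $\exp(U^{10j-3})$ hypersurfaces. Now \eqref{eqn:removed} follows from \eqref{eqn:sizes} and Proposition~\ref{prop:hyper}, with $w=10j-3$.

\medskip\noindent
\emph{Step 3.} We reduce modulo $p$, as in Gallagher's larger sieve \cite{Gal}. Let $m_p$ be the largest $\nu_{j,z}$-mass of a hypersurface modulo $p$. For $N$ matrices, let $\Delta$ be the determinant formed from their $N$ monomials of degree $D$. Then
$$
m_p^N\le\nu_{j,z}^{\otimes N}(p \text{ divides }\Delta).
$$
If $\Delta=0$, one of the monomial vectors lies in the span of the preceding ones. This has measure at most $N\theta$. If $\Delta\ne0$, it has $O(U^{10r+3})$ prime factors, by \eqref{eqn:sizes}. Averaging over $p$, we obtain
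$$
\sE\,p^{1/4}m_p^N\ll\theta\, e^{U^2/2}+U^{10r+3}e^{-U/4}=o(1).
$$
Thus $m_p\le p^{-1/(4N)}$ with high probability.

Together with \eqref{eqn:removed}, this shows that, with high probability in $(Z,p)$, the conditional law of each $\delta_j \bmod p$ is within $o(1)$ of a law satisfying the hypothesis of Lemma~\ref{lemm:expansion}. By that lemma and Step 1, the point $\delta_1\cdots\delta_r\gamma(\Lambda)\mathbf a$ is then, up to $o(1)$, uniform and independent of $W$.
\end{proof}

\section{Hecke operators}
\label{sect:hecke}

In this section we combine Proposition~\ref{prop:uniform} with the spectral gap. Let $Y_s$ be the space of pairs $(L,\tau)$, where $L\in X$ and $\tau\colon L/sL\to(\bZ/s)^d$ is an isomorphism, with its natural probability measure. It is a finite union of $G$-orbits $\Gamma(s)\backslash G$. The operator $T_p$, for $p\nmid s$, averages over the rescaled sublattices of index $p$, with the induced $\tau$. It commutes with $G$.

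We use the following bounds, which come from \cite{GJ} for $d=2$ and from \cite{Oh} for $d\ge3$; see \cite{COU}. On functions of mean zero on each $G$-orbit, $T_p$ has $\mathsf L^2$-norm $O(p^{-1/5})$, uniformly in $s$. The same holds on $X$ for the normalized Hecke operator of $\mathrm{diag}(p,1,\dots,1,p^{-1})$.

Call a function $f$ \emph{regular} if $|f|\ll1$ and $|f(yg)-f(y)|\ll\|g-1\|$ for $g\in G$, with constants independent of $U$. Let $\Phi$ be a regular real function on $X$ with $\mu(\Phi)=o(1)$. Let $s$ be an integer such that $A_s\neq\emptyset$ and
\begin{equation}
\label{eqn:s}
\#\{\text{primes }\ell\,\|\,s \text{ with } \#A_\ell\ge2\}\to\infty.
\end{equation}
Define a regular function on $Y_s$ by
$$
F_s(L,\tau):=\Big|\frac1{\#A_s}\sum_{M\in A_s}\Phi([\tau^{-1}M])\Big|,
$$
where $\tau^{-1}M\subset L$ is the preimage of $M/s\bZ^d$. A sublattice $\Lambda$ of index prime to $s$ defines a point of $Y_s$, through its inclusion in $\bZ^d$. At this point $[\tau^{-1}M]=[\Lambda\cap M]$.

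\begin{lemm}
\label{lemm:hecke}
There exists $\eta=\eta(d)\in(0,1)$ such that $T_pF_s(L,\tau)=o(1)$, uniformly for primes $p>e^U$ and $(L,\tau)\in Y_s$ with $s\hgt(L)\ll p^\eta$.
\end{lemm}

\begin{proof}
Let $F^0$ be the function equal, on each $G$-orbit, to the mean of $F_s$ on that orbit. We first show that $F^0=o(1)$. Let $M,M'\in A_s$. By the theorem on elementary divisors, the mean of $\Phi([\tau^{-1}M])\Phi([\tau^{-1}M'])$ on any orbit is $\langle T\Phi,\Phi\rangle$, where $T$ is the normalized Hecke operator on $X$ given by the relative position of $M$ and $M'$. It is a product of local operators of norm at most $1$. If $M$ and $M'$ differ at a prime $\ell\,\|\,s$, then the factor at $\ell$ is that of $\mathrm{diag}(\ell,1,\dots,1,\ell^{-1})$, and
$$
\langle T\Phi,\Phi\rangle\ll\ell^{-1/5}+o(1).
$$
By \eqref{eqn:s}, for each fixed $B$, all but a proportion $o(1)$ of the pairs differ at some such $\ell>B$. Hence the mean of $F_s^2$ on each orbit is $o(1)$.

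The function $f=T_p(F_s-F^0)$ is regular, and $\|f\|_2\ll p^{-1/5}$. If $|f(L,\tau)|\ge\epsilon$, then $|f|\ge\epsilon/2$ on the translates of $(L,\tau)$ by a ball in $G$ of radius $\gg\epsilon$. By \eqref{eqn:reduced}, this set has measure $\gg_\epsilon(s\hgt(L))^{-C}$, for some $C=C(d)\ge1$. With $\eta=1/(5C)$, this is impossible for large $p$.
\end{proof}

Let $(p,\mathbf a)$ and $\Lambda_*$ be as in Proposition~\ref{prop:uniform}, and let $M_p$ be the sublattice with column $\mathbf a$. Assume that $s$ is prime to all values of $p$ and of the index of $\Lambda_*$.

\begin{prop}
\label{prop:key}
Let $E'$ be the event $\sd(\Lambda_*)+\log s\le\eta\log p$. Then
$$
\sE\,\mathbf 1_{E'}\,F_s(\Lambda_*\cap M_p)=o(1).
$$
\end{prop}

\begin{proof}
We may assume that $\log s\le2U^2$. Note that $E'\subset E$. On $E$ we have $\|\bar\gamma(\Lambda_*)^{\pm1}\|\le\exp(O(U^3))$. So we can choose $g\in G$, from a fixed set of size $\exp(O(U^3))$, with $\|g^{-1}\bar\gamma(\Lambda_*)-1\|\le1/U$. Put
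$$
W=\big(g,\ \gamma(\Lambda_*) \bmod s,\ \lfloor\sd(\Lambda_*)\rfloor\big).
$$
The first two entries define a point $y_W\in Y_s$, together with a basis of its lattice. For $\mathbf b\in\bP^{d-1}(\bF_p)$, let $y_W(\mathbf b)\in Y_s$ be given by the sublattice of index $p$ with column $\mathbf b$ in this basis.

In the basis $\gamma(\Lambda_*)$, the lattice $\Lambda_*\cap M_p$ has column $\gamma(\Lambda_*)\mathbf a$. By regularity,
$$
F_s(\Lambda_*\cap M_p)=F_s\big(y_W(\gamma(\Lambda_*)\mathbf a)\big)+O(1/U).
$$
Apply Proposition~\ref{prop:uniform} to the product of $F_s(y_W(\mathbf b))$ and the indicator of $\lfloor\sd(\Lambda_*)\rfloor+\log s\le\eta\log p$. The mean of $F_s(y_W(\mathbf b))$ over $\mathbf b$ is $T_pF_s(y_W)$. By Lemma~\ref{lemm:hecke}, this is $o(1)$ wherever the indicator is nonzero.
\end{proof}

\section{Equidistribution}
\label{sect:main}

In this section we prove the main results. We weight the moduli by a multiplicative function $\omega$ such that $0\le\omega(p^e)\le C_0$, and $\omega(q)=0$ whenever $A_q=\emptyset$. The basic example is the indicator of $A_q\ne\emptyset$. We assume that, for some $\alpha>0$ and all large $y$,
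\begin{equation}
\label{eqn:hyp}
\sum_{p\le y}\omega(p)\kappa_p\log p\ge\alpha y.
\end{equation}
No condition is imposed on $A_{p^e}$ for $e\ge2$.

\begin{theo}
\label{theo:log}
There exists $c=c(d)>0$ with the following property. Assume \eqref{eqn:hyp} and put $R=\exp((\log x)^c)$. Then, for every $\varphi\in C_c(X)$, as $x\to\infty$,
$$
\sum_{q\le x}\frac{\omega(q)}q\,\big|\mu_q(\varphi)-\mu_q(\hgt\le R)\,\mu(\varphi)\big|=o\Big(\sum_{q\le x}\frac{\omega(q)}q\Big).
$$
\end{theo}

\begin{theo}
\label{theo:nat}
Assume \eqref{eqn:hyp}. Assume also that, for some $\beta,C>0$ and all $x,T\ge2$,
\begin{equation}
\label{eqn:short}
\sum_{q\le x}\frac{\omega(q)}q\,\mu_q(\hgt>T)\ll(\log x)^CT^{-\beta}.
\end{equation}
Then, for every $\varphi\in C_c(X)$, as $x\to\infty$,
$$
\sum_{q\le x}\omega(q)\,|\mu_q(\varphi)-\mu(\varphi)|=o\Big(\sum_{q\le x}\omega(q)\Big).
$$
\end{theo}

In the proofs we may take $\varphi$ real and smooth. We put
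$$
c=1/(20r+3),\qquad U=2(\log x)^c,\qquad\Pi(y)=\prod_{p\le y}\sum_{e\ge0}\omega(p^e)p^{-e}.
$$
Let $n$ be a random integer with no prime factor greater than $x$, taking each such value with probability $\omega(n)/(n\,\Pi(x))$. Its valuations at different primes are independent. The logarithm of its $y$-smooth part has mean $O(\log y)$. By \eqref{eqn:hyp} and partial summation,
\begin{equation}
\label{eqn:mertens}
\sum_{y<p\le y^B}\frac{\omega(p)\kappa_p}p\ge\alpha\log B-o(1),\qquad y\to\infty.
\end{equation}
In particular, the $e^U$-smooth part of $n$ satisfies \eqref{eqn:s} in probability. Moreover, with high probability $n$ is not divisible by the square of a prime greater than $e^U$.

\begin{lemm}
\label{lemm:model}
Let $\Phi$ be regular and supported in $\{\hgt\le e^U\}$, with $\mu(\Phi)=o(1)$. Then $\sE\,|\mu_n(\Phi)|=o(1)$. Furthermore, with high probability $n$ has a prime factor $p$ with $U<\log p\le U^2$, such that the part $s$ of $n$ composed of smaller primes satisfies $s\le p^{\eta/4}$.
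\end{lemm}

\begin{proof}
Condition on the absence of squares of primes greater than $e^U$. This preserves independence. Fix $\epsilon>0$, and then a large constant $B$. For $0\le t<\lfloor\log U/\log B\rfloor$, let $J_t$ be the set of primes with $UB^t<\log p\le UB^{t+1}$. We have $\sum_{p\in J_t}\omega(p)/p\asymp\log B$. The events that $n$ has exactly one prime factor in $J_t$ are independent, and have probability $\gg_B1$. With high probability one of them occurs. Condition on the largest such $t$.

Write $n=s\,p\,n_*$, with $p\in J_t$, and with $s$ and $n_*$ composed of primes below and above $J_t$, respectively. Choose $M_p\in A_p$ and $\Lambda_*\in A_{n_*}$ uniformly. Then $s$, $(p,M_p)$, and $\Lambda_*$ are independent, and
$$
\sE\,|\mu_n(\Phi)|\le\sE\,F_s(\Lambda_*\cap M_p).
$$

The law of $p$ is proportional to $\omega(p)/p$ on $J_t$. So, for $K\ge2$, the probability that $\log p$ lies in a given interval $[y,Ky]$ is $O(\log K/\log B)$. Also, $\log s\le UB^t/\epsilon$ with probability $1-O(\epsilon)$. If $B$ is large, it follows that with probability $1-O(\epsilon)$,
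$$
\log s\le\tfrac\eta4\log p,\qquad\log\hgt(\Lambda_*)\notin[\tfrac\eta2\log p,\,3\log p].
$$
Since $\epsilon$ is arbitrary, this proves the second assertion.

Assume that these two conditions hold. If $\hgt(\Lambda_*)>p^3$, then $F_s(\Lambda_*\cap M_p)=0$, by \eqref{eqn:ht} and the condition on the support. Otherwise the event $E'$ of Proposition~\ref{prop:key} occurs, with $\sd=\log\hgt$. The components of $\Lambda_*$ at the primes $\ell$ with $U^{10}<\log\ell\le U^{10r+1}$ form a sparse system, with one prime in each $\mathcal P_i$; condition (S1) follows from \eqref{eqn:mertens}. Condition on $s$ and on the other components of $\Lambda_*$. Proposition~\ref{prop:key} gives $\sE\,|\mu_n(\Phi)|\ll\epsilon+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:log}]
For small fixed $\epsilon$, the $x^\epsilon$-smooth part of $n$ is at most $x$ with probability at least $1/2$. Independently, $n$ has no larger prime factor with probability $\gg1$. Thus
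\begin{equation}
\label{eqn:logsum}
\sum_{q\le x}\omega(q)/q\gg\Pi(x),
\end{equation}
and the logarithmic average of a nonnegative function is bounded by a constant times its mean at $n$.

Choose regular functions $0\le\chi_-\le\mathbf 1_{\hgt\le R}\le\chi_+\le1$, equal to $1$ for $\hgt\le R/2$ and to $0$ for $\hgt\ge2R$. The theorem follows from Lemma~\ref{lemm:model}, applied to $\varphi-\mu(\varphi)\chi_+$ and to $\chi_+-\chi_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nat}]
Put $\Omega(x)=\sum_{q\le x}\omega(q)$, $z=\exp(\sqrt{\log x})$, and $\Phi=\varphi-\mu(\varphi)$. Call a set of integers $q\le2x$ \emph{negligible} if its $\omega$-weight is $o(\Omega(x))$.

\medskip\noindent
\emph{Step 1.} We compare $q$ with $n$, much as in \cite{KS}. Every multiplicative function $f$ with $0\le f(p^e)\le C_0$ satisfies
$$
\sum_{m\le y}f(m)\ll\frac y{\log y}\prod_{p\le y}\sum_{e\ge0}f(p^e)p^{-e},
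$$
by \cite[Theorem 01]{HT}. On the other hand, \eqref{eqn:hyp} and \eqref{eqn:logsum} give
$$
\Omega(x)\log x\ge\sum_{m\le x^{1/3}}\omega(m)\sum_{x^{1/3}<p\le x/m}\omega(p)\log p\gg x\,\Pi(x).
$$
Hence $\Omega(2x)\ll\Omega(x)$. Moreover, for $n_0\le\sqrt x$, the $q\le2x$ with $z$-smooth part $n_0$ have weight
$$
\ll\Omega(x)\,\frac{\omega(n_0)}{n_0\,\Pi(z)}.
$$
Those with $n_0>\sqrt x$ are negligible, by Rankin's trick. So a property of the $z$-smooth part which holds for $n$ with high probability holds for $q$ outside a negligible set.

\medskip\noindent
\emph{Step 2.} Divide the primes in $(e^U,z]$ into consecutive cells $(y,y+y/\log x]$, truncating the last one. Call a cell \emph{thin} if its $\omega$-weight is less than $C_0\sqrt{2y}$. The sum of $\omega(p)/p$ over all thin cells is $O(e^{-U/2}\log x)$. Over any one cell it is $O(1/\log x)$, and over all cells it is $O(\log\log x)$. By Step 1, outside a negligible set,
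$$
q=s_0\,p_1\cdots p_k\,m,
$$
where $s_0$ is $e^U$-smooth, $m$ has no prime factor $\le z$, and the $p_i$ lie in distinct cells which are not thin.

A \emph{box} is obtained from such a $q\le x$ by letting each $p_i$ range over its cell. Distinct boxes are disjoint. Since $k\le\log x/U$, the product of any of the $p_i$ varies by a factor $1+o(1)$ within a box. In particular, all boxes lie in $[1,2x]$. Choose $q$ in a box with probability proportional to $\omega(q)$, and then a uniform lattice in $A_q$. The components of this lattice at the different cells are independent and satisfy (S3).

\medskip\noindent
\emph{Step 3.} Use the depth \eqref{eqn:depth}. Summing \eqref{eqn:short} over the unitary divisors, we find
$$
\sum_{q\le2x}\omega(q)\,\frac{\#\{\Lambda\in A_q \mid \sd(\Lambda)>\sqrt U\}}{\#A_q}\ll x(\log x)^{O(1)}e^{-\beta\sqrt U}=o(\Omega(x)).
$$
Combine this with Step 1, Lemma~\ref{lemm:model}, the facts preceding that lemma, and Markov's inequality. For fixed rational $a,b,b'$ and a fixed integer $K$, each of the following holds for all boxes outside a negligible union:
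\begin{itemize}
\item the sum in (S1) exceeds $K$, and the inequality in (S2) holds;
\item $s_0$ has at least $K$ primes as in \eqref{eqn:s};
\item for one of the $p_i$, call it $p$, we have $\log p\le2U^2$, and the part $s$ of $q$ composed of smaller primes satisfies $s\le p^{\eta/2}$ throughout the box;
\item the random lattice has depth at most $\sqrt U$ with probability at least $1-1/K$.
\end{itemize}

Suppose that the theorem fails. Then, along a sequence of $x$, the boxes on which the mean of $|\mu_q(\Phi)|$ is $\gg1$ have total weight $\gg\Omega(x)$. By a diagonal argument we can select one such box for each $x$, so that each of the countably many conditions above eventually holds.

For these boxes, the cells with $U^{10}<\log y\le U^{10r+1}$ form a system, and $(p,M_p)$ gives a test prime. Let $\Lambda_*$ be the intersection of the components at the primes greater than $p$. Its depth is at most that of the whole lattice, so $E'$ holds with high probability. Condition on $s$ and on the components of $\Lambda_*$ outside the system. Proposition~\ref{prop:key} gives
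$$
\sE\,|\mu_q(\Phi)|\le\sE\,F_s(\Lambda_*\cap M_p)=o(1),
$$
a contradiction.
\end{proof}

\begin{exam}
\label{exam:natural}
Theorem~\ref{theo:log} becomes false if $\omega(q)/q$ is replaced by $\omega(q)$. Let $d=2$, let $\omega$ be the indicator of the squarefree integers, and fix a small $\epsilon>0$. Let $x$ run over a rapidly increasing sequence. For $x^{2/3}<p\le x^{3/4}$, let $A_p$ consist of three lattices $\bZ v+p\bZ^2$. Here the $v$ are pairwise independent primitive vectors with
$$
\epsilon p/\sqrt x\le|v|\le2\epsilon p/\sqrt x,
$$
lying in none of the lattices chosen for earlier terms of the sequence. For all other primes take all sublattices of index $p$. Then \eqref{eqn:hyp} holds.

Let $q=pm\in(x/2,x]$, with $p$ as above. For a proportion at least $\prod_{\ell\mid m}\ell/(\ell+1)$ of the $\Lambda\in A_q$, one of the vectors $mv$ is primitive in $\Lambda$. In that case $\epsilon/2\le\lambda_1([\Lambda])\le2\epsilon$. So the average of the $\mu_q$ over $q\le x$ gives this compact set a mass bounded below independently of $\epsilon$. Its $\mu$-measure is $O(\epsilon^2)$.
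\end{exam}

\section{Polynomial congruences}
\label{sect:poly}

We conclude with a class of sets for which \eqref{eqn:short} is easy to check. Let $f\in\bZ[t]$ be a polynomial of degree greater than $d$, with distinct complex roots and no irreducible factor of positive degree less than $d$. A root $\nu$ of $f$ modulo $q$ defines a sublattice of index $q$,
$$
\Lambda_{q,\nu}:=\{v\in\bZ^d \mid v_1+v_2\nu+\dots+v_d\nu^{d-1}\equiv0 \bmod q\}.
$$
For each prime power select \emph{any} subset of the roots, and let $A_{p^e}$ be the corresponding set of lattices. Let $\omega(q)$ be either $\#A_q$ or the indicator of $A_q\ne\emptyset$.

\begin{coro}
\label{coro:roots}
Assume that at least $d+1$ roots are selected for a set of primes of positive lower density. Then the conclusion of Theorem~\ref{theo:nat} holds.
\end{coro}

\begin{proof}
By Hensel's lemma, $\#A_{p^e}$ is bounded. By the Vandermonde determinant, any $d+1$ distinct roots modulo $p$ give a frame. Thus \eqref{eqn:hyp} holds.

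Suppose that $y<q\le2y$ and $\hgt(\Lambda_{q,\nu})>T$. Then $\Lambda_{q,\nu}$ contains a nonzero vector $v$ with $|v|\le B:=(2y)^{1/d}/T$. The modulus $q$ divides the resultant $P(v)$ of $f$ and $v_1+\dots+v_dt^{d-1}$, and $P(v)\neq0$ by the assumption on the factors of $f$. Van der Corput's bound for the divisor function $\tau$ at polynomial values \cite{vdC}, \cite{Lan} gives, for $B\ge1$,
$$
\sum_{0<|v|\le B}\tau(|P(v)|)\ll B^d(\log2B)^{O(1)}.
$$
So there are $O(yT^{-d}(\log 2y)^{O(1)})$ such moduli $q$. Summing over dyadic $y$ gives \eqref{eqn:short}, with $\beta=d$.
\end{proof}

By Chebotarev's theorem, the assumption is satisfied when all roots are selected. If $f$ is monic and irreducible of degree exactly $d$, the $\Lambda_{q,\nu}$ are ideals of $\bZ[t]/(f)$, and equidistribution fails as in Example~\ref{exam:torus}.

\end{document}
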